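\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\avint}{\Xint-}

\title[Maximal functions on Hardy--Sobolev spaces]{Maximal functions on Hardy--Sobolev spaces\\ via Lipschitz bounds on cones}
\author{Claude}
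\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of P\'erez, Picon, Saari and Sousa that convolution maximal operators with Schwartz kernels are bounded on $\dot H^{1,p}(\R^d)$ for $p>d/(d+1)$. The proof relies only on the Hardy--Littlewood maximal theorem and the Fefferman--Stein maximal characterization of $H^p$. It also applies to the local Hardy--Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

For a nonnegative Schwartz function $\varphi$ on $\R^d$ with positive integral, write $\varphi_t(x)=t^{-d}\varphi(x/t)$ and consider the maximal function
\[
  \M_\varphi f(x):=\sup_{t>0}\varphi_t*|f|(x).
\]
The study of its derivatives goes back to Kinnunen \cite{Kinnunen}, who proved that the Hardy--Littlewood maximal operator $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$. His argument applies to $\M_\varphi$ too, but it depends on $L^p$ bounds that fail for $p\le1$. P\'erez, Picon, Saari and Sousa \cite{PPSS} showed that one can pass this threshold by measuring the derivatives in a Hardy space.

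Given $\Phi\in\Sch(\R^d)$ and $h\in\Sch'(\R^d)$, let
\[
  \tilde\M_\Phi h(x):=\sup_{|y-x|<t}|\Phi_t*h(y)|.
\]
For $0<p\le\infty$, the Hardy space $H^p$ consists of the bounded distributions for which the analogous maximal function with the Poisson kernel lies in $L^p$, and $\|h\|_{H^p}$ is the $L^p$ quasi-norm of that function. The homogeneous Hardy--Sobolev space $\dot H^{1,p}$ consists of the $f\in\Sch'$ whose first derivatives lie in $H^p$, with
\[
  \|f\|_{\dot H^{1,p}}:=\sum_{j=1}^d\|\partial_jf\|_{H^p}.
\]
When $p>d/(d+1)$, such an $f$ is a locally integrable function and $|f|$ is tempered, so $\M_\varphi f$ is defined. These known facts will also follow from our argument. The purpose of this note is to give a simple proof of the main result of \cite{PPSS}.

\begin{theorem}[P\'erez--Picon--Saari--Sousa]\label{thm:main}
Let $\varphi\in\Sch(\R^d)$ be nonnegative with $\int\varphi>0$, and let $d/(d+1)<p\le\infty$. There is $C=C(\varphi,p,d)$ such that every $f\in\dot H^{1,p}(\R^d)$ with $\M_\varphi f\not\equiv\infty$ satisfies $\M_\varphi f\in\dot H^{1,p}(\R^d)$ and
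\begin{equation}\label{eq:main}
  \|\M_\varphi f\|_{\dot H^{1,p}}\le C\|f\|_{\dot H^{1,p}}.
\end{equation}
The condition $\M_\varphi f\not\equiv\infty$ holds automatically if $p\le1$ or $p<d$.
\end{theorem}

The condition $\M_\varphi f\not\equiv\infty$ is left implicit in \cite{PPSS}. For each of the remaining exponents it cannot be dropped; see Section~\ref{sec:range}.

The proof in \cite{PPSS} uses three substantial results: Miyachi's characterization of $\dot H^{1,p}$ by mean oscillations \cite{Miyachi}, a self-improvement theorem of Lerner and P\'erez \cite{LP}, and the pointwise characterization of Koskela and Saksman \cite{KS}, which serves to pass from $f$ to $|f|$. It splits each ball according to the scales that realize the supremum, and needs a further decomposition when $\varphi$ is not compactly supported.

None of this is needed here. We work in the upper half-space, with the Lipschitz constant of a function on the cone over each boundary point. For $\varphi_t*f(y)$ these constants form an $L^p$ function (Lemma~\ref{lem:ext}). Conversely, any function whose Lipschitz constants on cones lie in $L^p$ has boundary values in $\dot H^{1,p}$ (Lemma~\ref{lem:trace}). Absolute values and suprema do not increase Lipschitz constants, and the theorem follows.

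Several ingredients have precedents. Preservation of difference bounds under suprema is the principle behind \cite{Kinnunen} and \cite{HO}. The horizontal estimate in Lemma~\ref{lem:ext} is used for the large scales in \cite{PPSS}, and the vertical one is a continuous version of a telescoping argument in \cite{KS}. The statement of Lemma~\ref{lem:trace} is known in the theory of boundary value problems, from Kenig and Pipher \cite{KP} for $p>1$ and Hofmann, Mitrea and Morris \cite{HMM} for $p\le1$; see also \cite{BM}. It can be deduced from the theorem of \cite{KS}, whose proof invokes Haj{\l}asz's Sobolev--Poincar\'e inequality at the exponent $d/(d+1)$ \cite{Hajlasz}. We prove it directly, by integrating the minimum of two elementary bounds for a vertical derivative. This device comes from the classical growth estimates for $H^p$ functions (see \cite{FS}) and from Hedberg's proof of the Sobolev inequality \cite{Hedberg}. The final passage from an oscillation estimate to $H^p$ is as in \cite{KS}. The contribution of this note is the reduction of Theorem~\ref{thm:main} to Lipschitz bounds on cones, together with this direct proof of the trace estimate.

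For $p=1$, Theorem~\ref{thm:main} implies $\|\nabla\M_\varphi f\|_{L^1}\lesssim\|f\|_{\dot H^{1,1}}$. A different problem, raised for $M$ in \cite{HO}, is to obtain such a bound in terms of $\|\nabla f\|_{L^1}$. Kurka \cite{Kurka} solved it on the line, and recent preprints treat the plane \cite{OpenAI} and all higher dimensions \cite{Long}. Those results estimate the gradient in $L^1$ rather than in a Hardy space, and we do not use them.

\subsection{Notation}
We write $B(x,r)$ for an open ball in $\R^d$ and $\avint_B$ for the average over $B$. The constants implicit in $\lesssim$ depend only on $d$, $p$ and the kernels involved. Throughout,
\[
  q:=\frac d{d+1},\qquad
  M_qg(x):=\sup_{r>0}\Big(\avint_{B(x,r)}|g|^q\Big)^{1/q},
\]
and $\psi\in C_c^\infty(B(0,1))$ is a fixed function with $\int\psi=1$.

\section{Preliminaries}

We quote two classical results. The first is the Hardy--Littlewood maximal theorem, which applied to $|g|^q$ gives
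\begin{equation}\label{eq:HL}
  \|M_qg\|_{L^p}\lesssim\|g\|_{L^p},\qquad q<p\le\infty.
\end{equation}
The second is the maximal characterization of $H^p$ by Fefferman and Stein \cite{FS}, \cite[Chapter III, \S1]{Stein}: for $0<p\le\infty$, $\Phi\in\Sch$ and $h\in\Sch'$,
\begin{equation}\label{eq:FS}
  \|\tilde\M_\Phi h\|_{L^p}\lesssim\|h\|_{H^p}\lesssim\Big\|\sup_{s>0}|\psi_s*h|\Big\|_{L^p},
\end{equation}
and $h\in H^p$ whenever the last quantity is finite. The first inequality needs no condition on $\int\Phi$, since every Schwartz function is a difference of two with nonzero integral.

For $x\in\R^d$ and a function $v:\R^{d+1}_+\to\C$, define
\[
  \Gamma(x):=\{(y,t)\in\R^{d+1}_+:|y-x|<t\},\qquad
  Lv(x):=\sup_{\substack{X,Y\in\Gamma(x)\\ X\ne Y}}\frac{|v(X)-v(Y)|}{|X-Y|}.
\]
Two points of $\Gamma(x)$ also belong to $\Gamma(x')$ for all $x'$ near $x$. Hence $Lv$ is lower semicontinuous, and in particular measurable. A point $(y,t)$ lies in the open cone $\Gamma(z)$ for every $z\in B(y,t)$. So if $Lv$ is finite almost everywhere, then $v$ is locally Lipschitz, and
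\begin{equation}\label{eq:inf}
  |\partial_tv(y,t)|\le\inf_{z\in B(y,t)}Lv(z)
\end{equation}
wherever this derivative exists.

\begin{lemma}[Extension]\label{lem:ext}
Let $0<p\le\infty$, $\Phi\in\Sch$ and $f\in\dot H^{1,p}$. Then $u(y,t):=\Phi_t*f(y)$ satisfies
$\|Lu\|_{L^p}\lesssim\|f\|_{\dot H^{1,p}}$.
\end{lemma}

\begin{proof}
Put $\Phi^j(x):=x_j\Phi(x)$. Differentiating $t^{-d}\Phi(x/t)$ gives $\partial_t\Phi_t=-\sum_j\partial_j\big((\Phi^j)_t\big)$. The derivatives of the smooth function $u$ are therefore
\[
  \partial_ju=\Phi_t*\partial_jf,\qquad
  \partial_tu=-\sum_{j=1}^d(\Phi^j)_t*\partial_jf.
\]
Since cones are convex, $Lu\le\sum_j\big(\tilde\M_\Phi(\partial_jf)+\tilde\M_{\Phi^j}(\partial_jf)\big)$. Now apply \eqref{eq:FS}.
\end{proof}

\begin{lemma}[Trace]\label{lem:trace}
Let $q<p\le\infty$, and let $v:\R^{d+1}_+\to\C$ satisfy $Lv\in L^p$. As $t\to0$, the functions $v(\cdot,t)$ converge almost everywhere and in $L^1_{\mathrm{loc}}$ to a function $v_0\in\dot H^{1,p}$, and
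$\|v_0\|_{\dot H^{1,p}}\lesssim\|Lv\|_{L^p}$.
\end{lemma}

\begin{proof}
Write $g:=Lv$. If $g(y)<\infty$, then $v(y,\cdot)$ is Lipschitz on $(0,\infty)$, so it has a limit $v_0(y)$ at $0$. Fix $x\in\R^d$ and $s>0$, and set
\[
  A:=\Big(\avint_{B(x,2s)}g^q\Big)^{1/q}<\infty.
\]
Let $y\in B(x,s)$ with $g(y)<\infty$. For $0<t<s$ we have $B(y,t)\subset B(x,2s)$, and so
\[
  \inf_{B(y,t)}g\le\Big(\avint_{B(y,t)}g^q\Big)^{1/q}\le(2s/t)^{d/q}A=(2s/t)^{d+1}A.
\]
The same infimum is at most $g(y)$. By \eqref{eq:inf} and the identity
$\int_0^\infty\min\{a,bt^{-d-1}\}\dd t=(1+\frac1d)\,a^qb^{1-q}$ for $a,b\ge0$, we obtain
\begin{equation}\label{eq:key}
  \sup_{0<t<s}|v(y,t)-v(y,s)|
  \le\int_0^s\min\big\{g(y),(2s/t)^{d+1}A\big\}\dd t
  \le4s\,g(y)^qA^{1-q}.
\end{equation}
The right side is integrable over $B(x,s)$, with average at most $2^{d+2}sA$. As $v(\cdot,s)$ is continuous, dominated convergence gives $v(\cdot,t)\to v_0$ in $L^1(B(x,s))$. Moreover $A\le M_qg(x)$, and $|v(y,s)-v(x,s)|\le sg(x)$ because both points lie in $\Gamma(x)$. Thus
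\begin{equation}\label{eq:osc}
  \avint_{B(x,s)}|v_0(y)-v(x,s)|\dd y\le s\,G(x),\qquad G:=g+2^{d+2}M_qg,
\end{equation}
and $\|G\|_{L^p}\lesssim\|g\|_{L^p}$ by \eqref{eq:HL}.

At a point $x$ where $G(x)<\infty$, \eqref{eq:osc} gives $\avint_{B(x,s)}|v_0|\le|v(x,1)|+2sG(x)$ for $s\ge1$. Hence $|v_0|$ and $v_0$ are tempered. Finally, $\partial_j(\psi_s)$ has integral zero, is supported in $B(0,s)$ and is bounded by a multiple of $s^{-d-1}$. By \eqref{eq:osc}, for all $x$ and $s$,
\[
  |\psi_s*\partial_jv_0(x)|
  =\Big|\int\partial_j(\psi_s)(x-y)\,\big(v_0(y)-v(x,s)\big)\dd y\Big|\lesssim G(x).
\]
The second inequality in \eqref{eq:FS} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $q<p\le\infty$ and $f\in\dot H^{1,p}$.

\subsection{The absolute value}
Set $u(y,t):=\psi_t*f(y)$. By the two lemmas, $u(\cdot,t)$ converges almost everywhere and in $L^1_{\mathrm{loc}}$ as $t\to0$. It also converges to $f$ in the sense of distributions, so $f$ is the locally integrable function $u_0$. The function $|u|$ has boundary values $|f|$, and $L|u|\le Lu$. Applying Lemma~\ref{lem:trace} to $|u|$, we get $|f|\in\dot H^{1,p}$ and
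\begin{equation}\label{eq:abs}
  \big\||f|\big\|_{\dot H^{1,p}}\lesssim\|Lu\|_{L^p}\lesssim\|f\|_{\dot H^{1,p}}.
\end{equation}

\subsection{The supremum over scales}\label{sec:sup}
Set
\[
  w(y,t):=\varphi_t*|f|(y),\qquad v(y,t):=\sup_{\tau>0}w(y,t+\tau).
\]
Lemma~\ref{lem:ext} and \eqref{eq:abs} give $\|Lw\|_{L^p}\lesssim\|f\|_{\dot H^{1,p}}$. Upward translations map each cone into itself. So if $Lw(x)<\infty$, every function $(y,t)\mapsto w(y,t+\tau)$ is $Lw(x)$-Lipschitz on $\Gamma(x)$. Taking the supremum in $\tau$ yields
\begin{equation}\label{eq:sup}
  v(X)\le v(Y)+Lw(x)\,|X-Y|,\qquad X,Y\in\Gamma(x).
\end{equation}
By hypothesis $\M_\varphi f(x_0)<\infty$ for some $x_0$. Then $v$ is finite on the vertical ray over $x_0$, and this ray meets every cone. The cones with $Lw(x)<\infty$ cover $\R^{d+1}_+$, so \eqref{eq:sup} shows that $v$ is finite everywhere and that $Lv\le Lw$.

As $t$ decreases to $0$, $v(y,t)$ increases to $\M_\varphi f(y)$. Lemma~\ref{lem:trace} therefore gives $\M_\varphi f\in\dot H^{1,p}$ and
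\[
  \|\M_\varphi f\|_{\dot H^{1,p}}\lesssim\|Lv\|_{L^p}\le\|Lw\|_{L^p}\lesssim\|f\|_{\dot H^{1,p}},
\]
which is \eqref{eq:main}.

\subsection{Finiteness}
It remains to check that $\M_\varphi f\not\equiv\infty$ when $p<d$ or $p\le1$. Suppose that $p<d$, and choose $y$ with $Lw(y)<\infty$. By \eqref{eq:inf},
\[
  |\partial_tw(y,t)|\lesssim\min\big\{Lw(y),\,t^{-d/p}\|Lw\|_{L^p}\big\}.
\]
This is integrable over $(0,\infty)$, so $w(y,\cdot)$ is bounded and $\M_\varphi f(y)<\infty$. The only case left is $p=d=1$. There $f'\in H^1\subset L^1$, so $f$ and $\M_\varphi f$ are bounded. \qed

\section{Remarks}

\subsection{Other families of averages}\label{sec:other}
Let $E$ be any nonempty subset of $\Gamma(0)$, and put
\[
  \M_{\varphi,E}f(y):=\sup_{(z,\tau)\in E}\varphi_\tau*|f|(y+z).
\]
Since $\Gamma(x)+E\subset\Gamma(x)$, inequality \eqref{eq:sup} holds for $v(X):=\sup_{Z\in E}w(X+Z)$. Where $Lw(y)<\infty$, the value $v(y,t)$ is finite exactly when $\M_{\varphi,E}f(y)$ is, and the two then differ by at most $t\,Lw(y)$. The argument of Section~\ref{sec:sup} thus proves \eqref{eq:main} for $\M_{\varphi,E}f$ whenever this function is finite on a set of positive measure, with a constant independent of $E$. This includes the lacunary, truncated and nontangential operators. For bounded $E$ the finiteness condition always holds.

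\subsection{The range of exponents}\label{sec:range}
The restriction $p>d/(d+1)$ is needed for the maximal inequality \eqref{eq:HL}. Its sharpness for Theorem~\ref{thm:main} is discussed in \cite{PPSS}.

At the other end of the range, let $p\ge d$ and $p>1$. The function $f(x)=\log\log(e+|x|^2)$ has gradient in $L^p=H^p$. It is nonnegative and tends to infinity, so Fatou's lemma gives
\[
  \varphi_t*f(x)=\int\varphi(z)f(x-tz)\dd z\longrightarrow\infty\qquad(t\to\infty)
\]
for every $x$. Thus $\M_\varphi f\equiv\infty$, and the finiteness condition in Theorem~\ref{thm:main} is necessary for these exponents.

\subsection{Local Hardy spaces}
Let $\dot h^{1,p}$ be defined with Goldberg's local Hardy space $h^p$ in place of $H^p$. The same proof recovers the second theorem of \cite{PPSS}: the operator $m_\varphi f:=\sup_{0<t\le1}\varphi_t*|f|$ is bounded on $\dot h^{1,p}$ for $p>d/(d+1)$. Indeed, \eqref{eq:FS} holds for $h^p$ when the scales are restricted to $t<T$ on the left, for any fixed $T$, and to $s\le1$ on the right \cite{Goldberg}. Let $L_T$ denote the Lipschitz constant on $\Gamma(x)\cap\{t<T\}$. Lemma~\ref{lem:ext} then holds with $L_3$ and $\dot h^{1,p}$.

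Lemma~\ref{lem:trace} holds with $L_2$ and $\dot h^{1,p}$, since \eqref{eq:key} and \eqref{eq:osc} remain valid for $s\le1$ with $g=L_2v$. Only the proof of temperedness changes. The bound $\inf_{B(y,1)}g\lesssim\|g\|_{L^p}$ shows that $v(\cdot,1)$ is globally Lipschitz, and \eqref{eq:key} with $s=1$ gives $\avint_{B(x,1)}|v_0-v(\cdot,1)|\lesssim\|g\|_{L^p}$ uniformly in $x$. The analogue of \eqref{eq:abs} follows as before. Finally, $v(y,t):=\sup_{0<\tau\le1}w(y,t+\tau)$ is finite, satisfies $L_2v\le L_3w$, and has boundary values $m_\varphi f$.

\end{document}
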